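# One control generically suffices: local criteria for the null controllability of coupled parabolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duprez and Lissy gave a generic sufficient condition for controlling two parabolic equations with variable first-order couplings by one internal control. We prove that one control generically suffices for any number of equations, in any dimension, provided the coupling graph is accessible at one point of the control region. Only the diagonal potentials are perturbed, and the perturbations do not depend on time. We also give a local rank condition which, for analytic coefficients, is necessary and sufficient for controllability to follow from local data. For two autonomous equations coupled inside the control region, null and approximate controllability are equivalent in dimension one, while every minimal control time occurs in dimension two.

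## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded connected $C^2$ domain and $\omega\subset\Omega$ a nonempty open set. Put $Q_T=(0,T)\times\Omega$ and $q_T=(0,T)\times\omega$. For $1\le c<m$, consider
$$
(\mathcal Ly)_i:=\partial_ty_i-\operatorname{div}(d_i\nabla y_i)-\sum_{j=1}^mL_{ij}y_j=
\begin{cases}1_\omega u_i,&i\le c,\\0,&c<i\le m,\end{cases}\tag{1}
$$
where $L_{ij}=g_{ij}\cdot\nabla+a_{ij}$, with Dirichlet conditions, $L^2$ initial data and $L^2$ controls. As in [DL18], the coefficients are real, the matrices $d_i(t,x)$ are symmetric, Lipschitz and uniformly elliptic, $g_{ij}\in L^\infty(0,T;W^{1,\infty}(\Omega))^N$, and $a_{ij}\in L^\infty(Q_T)$.

An *adjoint solution* is a Dirichlet solution, with $\varphi(T)\in L^2(\Omega)^m$, of
$$(\mathcal L^*\varphi)_j:=-\partial_t\varphi_j-\operatorname{div}(d_j\nabla\varphi_j)-\sum_iL_{ij}^*\varphi_i=0 .$$
Write $\pi\varphi=(\varphi_1,\dots,\varphi_c)$, and let $\|\cdot\|$ be the $L^2(\Omega)$ norm. By duality, (1) is null controllable in time $T$ if and only if all adjoint solutions satisfy
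$$\|\varphi(0)\|\le C\|\pi\varphi\|_{L^2(q_T)}.\tag{2}$$
It is approximately controllable if and only if $\pi\varphi=0$ on $q_T$ implies $\varphi=0$.

### 1.1. Known results

The main theorem of [DL18] concerns $m=2$, with $L_{21}=\partial_{x_1}$ on an open set $\omega_T\subset q_T$. This is a local normal form for $g_{21}\ne0$. The second diagonal entry of $\mathcal L^*$ is
$$P=-\partial_t-\sum_{i,j}d_2^{ij}\partial_i\partial_j+\sum_i\tilde g^i\partial_i+\tilde a,$$
with $\tilde g^i=g_{22}^i-\sum_j\partial_jd_2^{ij}$ and $\tilde a=\operatorname{div}g_{22}-a_{22}$. Null controllability is proved there when $d_i,g_{ij}\in C^{N^2+3}(\overline\omega_T)$, $a_{ij}\in C^{N^2+2}(\overline\omega_T)$, and

**(DL)** $\tilde a$ is not in the module generated by $1,\tilde g^i,d_2^{ij}$ $(i,j\ge2)$ over the continuous functions of $(t,x_2,\dots,x_N)$.

The proof shrinks $\omega_T$, so we read (DL) as holding on every nonempty open subset of $\omega_T$. The distinction matters: $P=-\partial_t-\Delta+x_1x_2\partial_2-x_1$ satisfies the condition on a box around $x=0$, yet both $P$ and $\partial_1$ annihilate $x_2$. The same paper gives systems that are not approximately controllable although $g_{21}\neq0$ on $\omega$, and asks for a necessary and sufficient condition.

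The other closest results I know are the following.

- For zero-order couplings independent of $x$, there are Kalman and Silverman–Meadows criteria [ABDG, LZ, ALL].
- For constant first-order couplings, [DL16] settles the case $c=m-1$. The main theorem of [SGM] gives a generic condition when $c\ge(m-c)(N+1)$.
- For space-dependent couplings, one control suffices for cascade systems with zero-order subdiagonal couplings [GT]. Systems of two or three equations are treated under geometric or structural hypotheses in [BCGT, Ma]. A related sufficient rank condition for the Fokker–Planck equation is in [DL22].
- For one-dimensional model systems, a minimal control time can appear when the coupling vanishes on $\omega$ [ABGT, D].

### 1.2. New results

The *coupling graph at a point* $p$ has vertices $1,\dots,m$, and an edge $j\to i$ when $i\ne j$ and $(g_{ij}(p),a_{ij}(p))\ne0$. It is *accessible* if every vertex can be reached from $\{1,\dots,c\}$. For $b=(b_{c+1}(x),\dots,b_m(x))$, let $(1)_b$ be the system in which $a_{ii}$ is replaced by $a_{ii}+b_i$ for $i>c$, and let $\mathcal L_b$ be its operator.

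**Theorem 1 (generic controllability).** *Let $N$, $m$ and $c\geq1$ be arbitrary. Suppose that the coefficients are smooth near a point of $q_T$ at which the coupling graph is accessible. Then there are a point $(t_0,x_0)\in q_T$, an integer $k$ and a nonzero polynomial $\Theta$ such that, for $b\in C^\infty(\overline\Omega)^{m-c}$, the system $(1)_b$ is null controllable whenever*
$$\Theta\big((\partial^\beta b(x_0))_{|\beta|\le k}\big)\ne0 .$$
*In particular, it is null controllable for an open dense set of $b$.*

No cascade structure is required, the diffusions are arbitrary, and there is no geometric condition on $\omega$. The counterexamples of [DL18] show that some $b$ must be excluded.

The graph condition is also necessary when the coefficients are analytic in $Q_T$. Indeed, the couplings that are not identically zero are then all nonzero at a common point of $q_T$. If the graph at that point is not accessible, the unreachable components solve a closed system with no control.

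We next consider a given system. Suppose the coefficients are smooth near $p\in q_T$. Consider the countably many functions that are polynomials, with rational coefficients, in $x_1,\dots,x_N$, the coefficients of (1), and their derivatives. Call $p$ *regular* if each such function that vanishes at $p$ vanishes near $p$. Boundaries of closed sets are nowhere dense, so regular points are residual in every open subset of $q_T$ where the coefficients are smooth.

Let $h(p)\in\{0,1,\dots,\infty\}$ be the dimension of the space of real formal power series $\varphi$ at $p$ satisfying
$$\mathcal L^*\varphi=0,\qquad\pi\varphi=0.\tag{3}$$

**Theorem 2 (sharp local criterion).** *Let $p$ be a regular point.*

1. *One has $h(p)=0$ if and only if, for some $k$, the finitely many linear equations $\partial^\gamma_{t,x}\mathcal L^*(0,\psi)(p)=0$, $|\gamma|\le k$, on the jet of $\psi=(\psi_{c+1},\dots,\psi_m)$ force $\psi(p)=0$.*
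2. *If $h(p)=0$, then (1) is null controllable.*
3. *If $h(p)>0$, some system whose coefficients have the same Taylor series at $p$ is neither null nor approximately controllable.*
4. *Suppose that the coefficients are analytic near $p$, or that $h(p)<\infty$. Then every system that coincides with (1) near $p$ is null controllable if and only if $h(p)=0$.*

This goes beyond (DL) even for two equations. Take $L_{21}=\partial_1$ and $P=-\partial_t-\Delta+x_1\partial_2+x_2$. Then (DL) fails everywhere, but $[\partial_2,[\partial_1,P]]=0$, $[\partial_1,P]=\partial_2$ and $[\partial_2,P]=1$. The last two identities give $h=0$.

When $h>0$, controllability depends on global data.

**Theorem 3 (autonomous systems).** *Suppose the coefficients do not depend on $t$.*

1. *Assume $h(p)<\infty$ at a regular point. For every $T>0$, null controllability and approximate controllability are both equivalent to the Fattorini test: no eigenfunction $f$ of the adjoint generator has $\pi f=0$ on $\omega$. This applies whenever $N=1$, $m=2$, and the coefficients are smooth near a point of $\omega$ where $(g_{21},a_{21})\ne0$.*
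2. *For every $T_0\in[0,\infty]$ there is a smooth system with $N=m=2$, on an annulus, with $g_{21}$ nowhere zero on $\overline\omega$, that is approximately controllable in every time, null controllable for $T>T_0$, and not null controllable for $T<T_0$.*

Finally, the regularity in the theorem of [DL18] can be made independent of the dimension. Write $x=(x_1,x')$.

**Theorem 4 (Hölder coefficients).** *Let $m=2$ and $0<\alpha<1$. Near the closure of a box $I\times J\times W\Subset q_T$ in the variables $(t,x_1,x')$, assume that $L_{21}=\partial_1$, that $d_i,g_{ij}\in C^{1,\alpha}$, and that $a_{ij}\in C^{0,\alpha}$. Suppose that, for each $(t,x')\in I\times W$, the function $\tilde a(t,\cdot,x')$ on $J$ is not a linear combination of*
$$1,\quad\tilde g^i(t,\cdot,x'),\quad d_2^{ij}(t,\cdot,x')\qquad(i,j\ge2).\tag{4}$$
*Then (1) is null controllable. Condition (DL) implies this independence hypothesis on some box.*

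I do not claim a characterization of null controllability for an individual system with $h=\infty$, or for a nonautonomous one with $h>0$.

## 2. Observability from weak observations

We use the energy estimates and the following standard result, which also holds for a scalar equation. For every nonempty open $\omega'\subset\Omega$ there is $C$ such that all adjoint solutions satisfy
$$\|\varphi(a)\|\le Ce^{C/(b-a)}\|\varphi\|_{L^2((a,b)\times\omega')},\qquad0\le a<b\le T.\tag{5}$$
Here all components are observed. The inequality follows by adding the Fursikov–Imanuvilov Carleman estimates for the components and absorbing the couplings; see [FI, GT].

For an interval $[a,b]$ of length $\tau$, put $[a,b]'=[a+\tau/3,b-\tau/3]$. The next proof is a variant of the telescoping argument of [Mi].

**Lemma 5.** *Let $V=(t_0,t_1)\times\omega'\subset Q_T$ be a nonempty open cylinder.*

*(a) Let $S$ be a seminorm on adjoint solutions and let $0<\theta<1$. Suppose that, for all $[a,b]\subset[t_0,t_1]$,*
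$$\|\varphi\|_{L^2([a,b]'\times\omega')}\le C(b-a)^{-C}S(\varphi)^\theta\|\varphi(b)\|^{1-\theta}.$$
*Then $\|\varphi(t_0)\|\le C'S(\varphi)$.*

*(b) For every integer $k\ge1$, $\|\varphi(t_0)\|\le C_k\|\varphi\|_{H^{-k}(V)}$.*

*Proof.* (a) Set $a_0=t_0$ and $a_{j+1}=a_j+\frac12(t_1-t_0)(j+1)^{-2}$. The energy estimate, (5) on $[a_j,a_{j+1}]'$, and the hypothesis give
$$\|\varphi(a_j)\|\le e^{C(j+1)^2}S(\varphi)^\theta\|\varphi(a_{j+1})\|^{1-\theta}.$$
If $S(\varphi)=0$ we are done. Otherwise normalize $S(\varphi)=1$ and iterate. The sequence $\|\varphi(a_j)\|$ is bounded, so in the limit
$$\|\varphi(t_0)\|\le\exp\Big(C\sum_{j\ge0}(j+1)^2(1-\theta)^j\Big)<\infty .$$

(b) Fix a ball $\omega''\Subset\omega'$. Take $\chi\in C_c^\infty((a,b)\times\omega')$ equal to $1$ on $[a,b]'\times\omega''$, with derivatives of order $j$ bounded by $C_j\tau^{-j}$. The Fourier transform shows that $L^2_tH^1_x\cap H^1_tH^{-1}_x$ embeds in $H^{1/2}(\mathbb R^{1+N})$. Hence
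$$\|\chi\varphi\|_{H^{1/2}}\le C\tau^{-1}\|\varphi(b)\|,\qquad\|\chi\varphi\|_{H^{-k}}\le C\tau^{-k}\|\varphi\|_{H^{-k}(V)}.$$
Interpolate, and apply (a) on $\omega''$ with $\theta=1/(2k+1)$. ∎

**Corollary 6.** *Suppose that, on a nonempty open subset of $q_T$, all adjoint solutions satisfy $\varphi=H\pi\varphi$, where $H$ is a fixed differential operator with smooth coefficients. Then (1) is null controllable.*

*Proof.* On a small cylinder $V$, and for $k$ large, $\|\varphi\|_{H^{-k}(V)}\le C\|\pi\varphi\|_{L^2(q_T)}$. Lemma 5(b) and the energy estimate give (2). ∎

This is the dual form of the fictitious control method of [CL, DL18].

## 3. Proof of Theorem 2

### The module of the system

At a regular point $p$, the germs of the functions used to define regularity form a ring in which every nonzero element is nonzero at $p$. Its fraction field $K_p$ therefore consists of smooth germs. It is stable under differentiation, and evaluation at $p$ embeds it in $\mathbb R$.

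Let $D=K_p[\partial_t,\partial_x]$ be the ring of differential operators over $K_p$. Regard $D^m$ as a left module of rows, with basis $e_1,\dots,e_m$. Let $\mathcal N$ be the submodule generated by the rows of $\mathcal L^*$ and by $e_1,\dots,e_c$. Put $M=D^m/\mathcal N$.

A formal series $\varphi$ defines a $K_p$-linear map $\lambda:D^m\to\mathbb R$ by $\lambda(r)=(r\varphi)(p)$. Every $K_p$-linear map arises from exactly one series, namely the one with $\partial^\gamma\varphi_j(p)=\lambda(\partial^\gamma e_j)$. The series solves (3) exactly when $\lambda$ vanishes on $\mathcal N$. Therefore
$$h(p)=\dim_{K_p}M\quad\text{in }\{0,1,\dots,\infty\}.\tag{6}$$

If $M=0$, there are matrices $G,H$ over $D$ with
$$\mathrm{Id}=G\mathcal L^*+H\pi.\tag{7}$$
This identity holds near $p$. It gives the jet condition in part 1, and Corollary 6 gives part 2.

If $M\ne0$, then $e_j\notin\mathcal N$ for some $j>c$, so (3) has a formal solution with $\varphi_j(p)=1$. This completes part 1.

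### Local solutions

We show that, if $M\ne0$ and either hypothesis of part 4 holds, (3) has a smooth solution near $p$ with $\varphi_j(p)=1$ for some $j>c$.

*Finite dimension.* Choose a basis $v=(v_1,\dots,v_h)^{\mathsf T}$ of $M$ with $v_1=e_j$. Write $\partial_lv=E_lv$ for $0\le l\le N$, where $\partial_0=\partial_t$. Since the derivatives commute, the system $\partial_lY=E_lY$ satisfies the Frobenius conditions. It has a smooth local solution with $Y_1(p)=1$. The $K_p$-linear map from $M$ to smooth germs given by $v\mapsto Y$ is $D$-linear. The images of $e_1,\dots,e_m$ form the required solution.

*Analytic coefficients.* We use Riquier's majorant method [R]. Order the monomials $\partial^\gamma e_j$ lexicographically by $(|\gamma|,\gamma_0,\dots,\gamma_N,j)$. Call a monomial *principal* if it is the largest monomial of a nonzero element of $\mathcal N$. The other monomials form a basis of $M$.

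Derivatives of principal monomials are principal. By Dickson's lemma, $\mathcal N$ contains finitely many elements
$$\partial^\alpha e_i-\sum_{\partial^\mu e_j<\partial^\alpha e_i}f_{j\mu}\partial^\mu e_j\tag{8}$$
such that every principal monomial is a derivative of one of their largest monomials.

Since $M\ne0$, some $e_{j_0}$ is not principal. Define $\lambda$ on $M$ to be $1$ on $e_{j_0}$ and $0$ on the other basis monomials. Put $u_{j,\gamma}=\lambda(\partial^\gamma e_j)$.

Take $w_l=B^{N+2}+B^{N+1-l}$, with the integer $B$ so large that $w\cdot\mu+j\le w\cdot\alpha+i-1$ for every term in (8). Choose $A$ with $|\partial^\nu f_{j\mu}(p)|\le A^{|\nu|+1}\nu!$, and let $n_0$ bound the number of terms in each relation. We claim that, for $\rho$ large,
$$|u_{j,\gamma}|\le|\gamma|!\,\rho^{w\cdot\gamma+j}.\tag{9}$$

This is clear for basis monomials. For a principal monomial $\partial^{\alpha+\beta}e_i$, apply $\partial^\beta$ to (8) and use induction on the monomial order. For $\nu\le\beta$ and $|\mu|\le|\alpha|$ we have
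$$\frac{\beta!}{(\beta-\nu)!}\,|\mu+\beta-\nu|!\le|\alpha+\beta|! .$$
Leibniz's rule therefore gives
$$|u_{i,\alpha+\beta}|\le|\alpha+\beta|!\,\rho^{w\cdot(\alpha+\beta)+i}\cdot\frac{n_0A}{\rho}\sum_\nu(A/\rho)^{|\nu|}.$$
The last factor is at most $1$ for large $\rho$, which proves (9). Since $|\gamma|!/\gamma!\le(N+1)^{|\gamma|}$, the formal solution converges near $p$.

### Uncontrollable extensions

Assume $h(p)>0$. By Borel's lemma there is a smooth $\varphi$ near $p$ such that $\pi\varphi=0$, $\varphi_j(p)=1$ for some $j>c$, and $\mathcal L^*\varphi$ vanishes to infinite order at $p$. Under the hypotheses of part 4, we may take $\mathcal L^*\varphi=0$ near $p$. As in the counterexamples of [DL18], we now choose a potential to fit a prescribed solution.

Take a ball $U\Subset q_T$ around $p$ on which the coefficients are smooth and $\varphi_j>0$. Take $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ near $p$. Let $\eta$ be the Dirichlet solution of $-\partial_t\eta=\operatorname{div}(d_j\nabla\eta)$ with $\eta(T)=1$. It is positive in $[0,T)\times\Omega$ and smooth in $U$. Set
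$$\Phi=\chi\varphi+(1-\chi)\eta e_j .$$

Let $\mathcal L_1$ be obtained from $\mathcal L$ by multiplying every $L_{ik}$ by $\chi$. Then $f=\mathcal L_1^*\Phi$ is smooth, compactly supported in $U$, and equal to $\mathcal L^*\varphi$ near $p$. Since $\Phi_j>0$ in $U$, we may add $f_i/\Phi_j$ to the coefficient $a_{ji}$ of $\mathcal L_1$, for each $i$.

For the resulting system, $\Phi$ is an adjoint solution with $\pi\Phi=0$ and $\Phi(0)\ne0$. Both controllability properties therefore fail. The new coefficients have the original Taylor series at $p$. They equal the original coefficients near $p$ if $\mathcal L^*\varphi=0$ there. This proves part 3 and the necessity in part 4. Sufficiency follows from part 2, since regularity of $p$ and $h(p)$ depend only on the germs of the coefficients. ∎

## 4. Proof of Theorem 1

Varying zero-order coefficients to invert an underdetermined operator is an idea of Gromov [G, §2.3.8]. The graph condition comes from Lin's structural controllability [L]. Here only diagonal entries may vary, and the variations must be independent of time. The next lemma deals with the second restriction. Its proof adapts the standard argument that a characteristic variety does not depend on the chosen good filtration.

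Let $K$ be a field with commuting derivations $\partial_t,\partial_1,\dots,\partial_N$. Put $D=K[\partial_t,\partial_x]$ and $D_x=K[\partial_x]$. Give $\partial_t^j\partial_x^\alpha$ the *weight* $2j+|\alpha|$. The symbol $\sigma$ of an operator or of a row is its part of highest weight, written in commuting variables $(\tau,\xi)$.

**Lemma 7.** *Let $A=\partial_t\mathrm{Id}+\Lambda$, where $\Lambda$ is an $s\times s$ matrix over $D_x$ of order two, with principal part $\operatorname{diag}(\ell_i(\partial_x))$ and all $\ell_i\ne0$. Let $\Gamma\in D_x^s$ be a nonzero row of order at most one. Then there are $Q\in D$, $R\in D^s$ and an index $i$ such that*
$$Q\Gamma=RA,\qquad\sigma(R_i)(0,\xi)\ne0 .$$

*Proof.* Since $A$ is monic in $\partial_t$, each class in $X=D^s/D^sA$ has a unique representative $r\in D_x^s$. Let $X_k$ consist of the classes whose representative has order at most $k$. The action of $\partial_t$ on representatives is $r\mapsto r_t-r\Lambda$, where $r_t$ is obtained by differentiating the coefficients.

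Thus $\partial_t+\ell_i(\partial_x)$ maps $X_k$ into $X_{k+2}$. On top-order parts, it multiplies the $j$-th entry by $\ell_i(\xi)-\ell_j(\xi)$. Consequently
$$\Pi=\prod_{i=1}^s\big(\partial_t+\ell_i(\partial_x)\big)$$
has weight $2s$, but maps $X_k$ into $X_{k+2s-1}$.

Let $Y=D[\Gamma]\subset X$ be the submodule generated by the class of $\Gamma$. The symbols of the representatives of its elements generate a graded submodule of $K[\xi]^s$. By Hilbert's basis theorem, this submodule is generated by the symbols of finitely many elements $y_\nu=Q_\nu[\Gamma]$. Let $w_0$ be the largest weight of the $Q_\nu$.

By successively cancelling top-order parts, every $y\in Y\cap X_k$ can be written as $\sum B_\nu y_\nu$, with $B_\nu\in D_x$ of order at most $k$. Hence $y=Q'[\Gamma]$ for some $Q'$ of weight at most $k+w_0$.

Take $n=w_0+2$ and apply this to $\Pi^n[\Gamma]\in X_{n(2s-1)+1}$. We get $\Pi^n[\Gamma]=Q'[\Gamma]$, with $Q'$ of weight at most $2sn-1$. So $Q=\Pi^n-Q'$ satisfies $Q\Gamma=RA$ for some row $R$, and $\sigma(Q)=\prod_j(\tau+\ell_j)^n$. Since $K[\tau,\xi]$ is a domain, taking symbols gives
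$$\prod_j(\tau+\ell_j)^n\,\sigma(\Gamma)_i=\sigma(R)_i\,(\tau+\ell_i)\qquad(1\le i\le s).$$
Choose $i$ with $\sigma(\Gamma)_i\ne0$, and set $\tau=0$. ∎

*Proof of Theorem 1.* Accessibility is an open condition, so it holds at some regular point $p=(t_0,x_0)$. Adjoin to $K_p$ independent indeterminates $b_{i,\beta}$, for $i>c$ and $\beta\in\mathbb N^N$, and call the resulting field $K$. Extend the derivations by
$$\partial_tb_{i,\beta}=0,\qquad\partial_x^\gamma b_{i,\beta}=b_{i,\beta+\gamma}.$$
Regard $\mathcal L_b^*$ as a matrix over $D=K[\partial_t,\partial_x]$, with $b_i=b_{i,0}$. Let $\mathcal N\subset D^m$ be generated by its rows and by $e_1,\dots,e_c$. We claim that $\mathcal N=D^m$.

**Step 1: a relation between the rows.** Suppose that $S=\{i:e_i\notin\mathcal N\}$ is nonempty. It is disjoint from $\{1,\dots,c\}$, so accessibility gives an edge from some $j\notin S$ into $S$. Replacing the entries outside $S$ by zero maps $\mathcal N$ into itself.

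Let $\Gamma=(L_{ij}^*)_{i\in S}$, and let $A$ be the $S\times S$ block of $-\mathcal L_b^*$. Then $\Gamma$ and the rows of $A$, extended by zero, belong to $\mathcal N$. The row $\Gamma$ is nonzero and does not involve $b$. Lemma 7 gives $Q\Gamma=RA$ and an index $i\in S$ with $\sigma(R_i)(0,\xi)\ne0$.

**Step 2: differentiate the relation with respect to the potential.** For $f\in\mathbb Q[x]$, let $\delta$ be the derivation of $K$ that vanishes on $K_p$, sends $b_{i,\beta}$ to $\partial^\beta f$, and kills $b_{i',\beta}$ for $i'\ne i$. It commutes with $\partial_t$ and $\partial_x$, as one checks on generators. It therefore acts on coefficients as a derivation of $D$.

We have $\delta\Gamma=0$. The matrix $\delta A$ has $f$ in position $(i,i)$ and zeros elsewhere. Applying $\delta$ to $Q\Gamma=RA$ gives
$$(R_i\circ f)\,e_i=(\delta Q)\Gamma-(\delta R)A\in\mathcal N\qquad\text{for all }f\in\mathbb Q[x].$$

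**Step 3: take commutators.** The set of $B\in D$ such that $(B\circ f)e_i\in\mathcal N$ for all $f\in\mathbb Q[x]$ is stable under $B\mapsto[B,x_l]$. It contains $R_i$.

By Step 1, $R_i$ has a term $r\partial_x^\alpha$, with $r\in K\setminus\{0\}$, whose weight $|\alpha|$ is maximal. Commute $R_i$ with each $x_l$ exactly $\alpha_l$ times. A term $\partial_t^n\partial_x^\beta$ survives only if $\beta\ge\alpha$, and maximality then forces $n=0$ and $\beta=\alpha$. The result is $\alpha!\,r$. Hence $e_i\in\mathcal N$, which contradicts $i\in S$ and proves the claim.

**Step 4: specialize.** We now have (7) for $\mathcal L_b^*$ over $K$. Multiplying on the left by a common denominator gives
$$\Theta_0\,\mathrm{Id}=G\mathcal L_b^*+H\pi,$$
where $\Theta_0\ne0$ and the coefficients of $G,H$ are polynomials over $K_p$ in finitely many $b_{i,\beta}$. Only finitely many germs occur. So the identity holds on a fixed neighbourhood of $p$ after substituting $b_{i,\beta}=\partial^\beta b_i(x)$, for any smooth $b$.

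Let $\Theta$ be obtained by evaluating the coefficients of $\Theta_0$ at $p$. It is nonzero because evaluation is injective on $K_p$. If $\Theta$ does not vanish at the jet of $b$ at $x_0$, the adjoint solutions of $(1)_b$ satisfy $\varphi=\Theta_0^{-1}H\pi\varphi$ near $p$. Corollary 6 gives null controllability.

The condition on $b$ is open. It is dense because any $b$ can be made to satisfy it by adding an arbitrarily small polynomial of degree at most $k$. ∎

## 5. Proof of Theorem 3

### 5.1. Finite $h$

We use a compactness–uniqueness argument; see [O] for an abstract theory. The required estimate with compact remainder comes from (6).

Choose $r\ge1$ such that the monomials of order less than $r$ span $M$. On a small box $V=(t_0,t_1)\times\omega'\Subset q_T$, all adjoint solutions then satisfy
$$\partial^\gamma\varphi=B_\gamma\varphi+H_\gamma\pi\varphi\qquad(|\gamma|=r),$$
where the operators have smooth coefficients on $\overline V$ and $\operatorname{ord}B_\gamma<r$.

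Nečas's inequality [N] states that, on a bounded Lipschitz domain and for every integer $j$,
$$\|u\|_{H^j}\le C\big(\|u\|_{H^{j-1}}+\|\nabla u\|_{H^{j-1}}\big).$$
Apply it $r$ times on $V$. For $k\ge1$ at least the orders of the $H_\gamma$, we get
$$\|\varphi\|_{H^{-k}(V)}\le C\big(\|\pi\varphi\|_{L^2(q_T)}+\|\varphi\|_{H^{-k-1}(V)}\big).\tag{10}$$

Let $Z$ be the space of final data whose adjoint solution satisfies $\pi\varphi=0$ on $q_T$. The adjoint semigroup is analytic, so $Z$ is invariant and independent of $T$. The map $\varphi(T)\mapsto\varphi|_V$ is injective, by (5) and analyticity. Thus (10) and the compact embedding $H^{-k}(V)\subset H^{-k-1}(V)$ show that $Z$ is finite dimensional.

If $Z\ne0$, its complexification contains an eigenfunction, so the Fattorini test fails. Conversely, an eigenfunction violating the test contradicts both (2) and approximate controllability. It remains to prove (2) when $Z=0$.

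By Lemma 5(b), it suffices to remove the last term of (10). If this were impossible, there would be adjoint solutions with
$$\|\varphi^n\|_{H^{-k}(V)}=1,\qquad\|\pi\varphi^n\|_{L^2(q_T)}\to0 .$$
By compactness and (10) applied to differences, a subsequence converges in $H^{-k}(V)$.

Fix $t^*\in(t_0,t_1)$. By Lemma 5(b) on $(t^*,t_1)\times\omega'$, the sequence $\varphi^n(t^*)$ converges in $L^2$. Its limit lies in $Z$, so it is zero. Hence $\varphi^n\to0$ in $L^2((0,t^*)\times\Omega)$. As $t^*$ is arbitrary, the limit in $H^{-k}(V)$ is zero, a contradiction.

Finally let $N=1$ and $m=2$, and take a regular point where $(g_{21},a_{21})\ne0$. In $M$ we have $e_1=0$, $L_{21}^*e_2=0$ and $Pe_2=0$. If $g_{21}=0$ in $K_p$, then $e_2=0$. Otherwise these relations put first $\partial_xe_2$, and then $\partial_te_2$, in $K_pe_2$. In both cases $h\le1$. ∎

### 5.2. Every minimal time occurs

Use coordinates $(x,z)\in(-1,1)\times\mathbb R/2\pi\mathbb Z$. Taking $\sqrt{2x+4}$ as radius and $z$ as angle maps this cylinder onto an annulus and preserves area. The system below therefore becomes one of the form (1).

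Let $\omega=\{|x|<1/4\}$. Choose smooth even functions $\zeta,w:[-1,1]\to[0,1]$ such that $\zeta=1$ on $[-\frac14,\frac14]$, $\operatorname{supp}\zeta\subset(-\frac12,\frac12)$, and $w$ vanishes exactly on $[-\frac12,\frac12]$. For $\kappa\in[\frac14,\frac12]$, consider
$$
\begin{aligned}
\partial_ty_1&=(\partial_x^2+\partial_z^2)y_1+1_\omega u,\\
\partial_ty_2&=\partial_x^2y_2+(1-\kappa w(x))\partial_z^2y_2+\partial_x(\zeta(x) y_1).
\end{aligned}
$$
After time reversal, the adjoint system is
$$\partial_t\phi=(\partial_x^2+\partial_z^2)\phi-\zeta\partial_x\psi,\qquad
\partial_t\psi=\partial_x^2\psi+(1-\kappa w)\partial_z^2\psi.\tag{11}$$

Let $\sigma_1<\sigma_2<\cdots$ be the eigenvalues of $-f''=\sigma wf$ on even functions with $f(\pm1)=0$. There are infinitely many, and $\sigma_n\ge n^2$ by min–max, since $w\le1$. For $k\ge1$ put $\delta_k=\min_n|\kappa k^2-\sigma_n|$.

**Step 1: choice of $\kappa$.** We find $\kappa$ such that
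$$\delta_k>0\ \text{ for all }k,\qquad\limsup_{k\to\infty}k^{-2}\log(1/\delta_k)=T_0.\tag{12}$$
Put $r_k=e^{-T_0k^2-k}$ if $T_0<\infty$, and $r_k=e^{-k^3}$ otherwise. The *intervals of level $k$* are the open intervals of radius $r_k$ centred at the points $\sigma_n/k^2\le1$. There are at most $k$ of them. Since $r_{k+1}\le r_k/e$, the intervals of all levels $\ge k$ have total length less than $6kr_k$.

Fix $k_0$ with $6k_0r_{k_0}<1/4$, and remove from $[\frac14,\frac12]$ all intervals of level $\ge k_0$. Let $F$ be the support of Lebesgue measure restricted to the remaining closed set. Then $F$ is nonempty and compact, has no isolated point, and meets no removed interval. It is nowhere dense, because $\sigma_n/\lfloor\sqrt{\sigma_n/s}\rfloor^2\to s$ for every $s>0$.

Every neighbourhood of a point of $F$ therefore contains the closure of an arbitrarily short bounded component $J$ of $\mathbb R\setminus F$. Up to a null set, $J$ is covered by removed intervals contained in $J$. If $k$ is their least level, then $2r_k\le|J|<6kr_k$. So $k$ is large when $J$ is short, and an endpoint of $J$ is at distance less than $6kr_k$ from a centre of level $k$.

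It follows that, for each $k_1$, the points of $F$ at distance less than $6kr_k$ from a centre of some level $k\ge k_1$ form a dense open subset of $F$. By Baire's theorem, some $\kappa\in F$ lies in all these sets and differs from every $\sigma_n/k^2$. Then $\delta_k\ge k^2r_k$ for all $k\ge k_0$, and $\delta_k\le6k^3r_k$ for infinitely many $k$. This gives (12).

**Step 2: the spectrum.** Let $H_k=-\partial_x^2-\kappa k^2w$ act on even Dirichlet functions. If $H_kf=\mu f$, then $e^{-(k^2+\mu)t}f(x)e^{\pm ikz}$ solves the second equation of (11), and $k^2+\mu>0$.

Testing $H_k$ on the eigenfunction associated with the nearest $\sigma_n$ shows that $H_k$ has an eigenvalue with $|\mu|\le\delta_k$. For the opposite bound, note that $H_0\ge1$ and that $B=H_0^{-1/2}wH_0^{-1/2}$ has spectrum $\{0\}\cup\{1/\sigma_n\}$. From $H_k^{-1}=H_0^{-1/2}(1-\kappa k^2B)^{-1}H_0^{-1/2}$, we see that every eigenvalue of $H_k$ satisfies
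$$|\mu|^{-1}\le1+k^2/\delta_k\qquad(k\ge1).\tag{13}$$

**Step 3: failure for $T<T_0$.** Take a normalized eigenfunction $f$ of $H_k$ with $|\mu|\le\delta_k$. On $[-\frac12,\frac12]$ we have $f''=-\mu f$ and $f'(0)=0$, so $|f'|\le\delta_k$ there.

Solve (11) with $\phi(0)=0$ and $\psi=e^{-(k^2+\mu)t}f(x)\cos kz$. Then $\|\phi\|_{L^2(q_T)}\le C\delta_k$, whereas $\|\psi(T)\|\ge e^{-(k^2+\delta_k)T}$. By (12), $\delta_ke^{k^2T}\to0$ along a subsequence. Observability fails.

**Step 4: controllability.** Let $(\phi,\psi)$ solve (11), put $S=\|\phi\|_{L^2(q_T)}$, and fix $0<\varepsilon<T$. The first equation gives $\|\partial_x\psi\|_{H^{-2}(q_T)}\le CS$. The even and odd parts $\psi_e,\psi_o$ of $\psi$ in $x$ each solve the second equation.

An odd test function on $q_T$ has a compactly supported primitive in $x$, with controlled $H^2$ norm. Hence $\|\psi_o\|_{H^{-2}(q_T)}\le CS$.

The function $v=(\partial_t-\partial_z^2)\psi_e$ solves the same scalar Dirichlet problem for $t>0$. On $\omega$ it equals $\partial_x^2\psi_e$, so $\|v\|_{H^{-3}(q_T)}\le CS$. The scalar, time-reversed form of Lemma 5(b), on $(\varepsilon/2,\varepsilon)\times\omega$, gives
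$$\|\psi_o(\varepsilon)\|+\|v(\varepsilon)\|\le C_\varepsilon S.\tag{14}$$

In the orthogonal basis of Step 2, the coefficients of $v$ are those of $\psi_e$ multiplied by $-\mu$, and $\mu\ne0$. If $S=0$, then (14) for all $\varepsilon$ gives $\psi=0$, and (5) then gives $\phi=0$. This proves approximate controllability in every time.

If $T>T_0$, choose $\varepsilon$ and $T'$ with $T_0+\varepsilon<T'<T$. The coefficients of $\psi_e(T')$ are those of $v(\varepsilon)$ multiplied by $-\mu^{-1}e^{-(k^2+\mu)(T'-\varepsilon)}$. This factor has modulus at most $1$ if $|\mu|\ge1$. Otherwise $k\ge1$, and by (13) its modulus is at most
$$C(1+k^2/\delta_k)e^{-k^2(T'-\varepsilon)},$$
which is bounded by (12). Hence $\|\psi(T')\|\le CS$. Both components are now bounded by $CS$ in $L^2((T',T)\times\omega)$, and (5) gives observability in time $T$. ∎

## 6. Proof of Theorem 4

The dimension of the span of (4) in $L^2(J)$ is lower semicontinuous in $(t,x')$ and bounded. After shrinking $I\times W$, it is constant. The distance from $\tilde a(t,\cdot,x')$ to this span is then continuous and positive. After shrinking again, it is at least some $c_0>0$.

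Fix $\rho\in C_c^\infty(J)$ with integral $1$. For an adjoint solution put
$$\bar\psi(t,x')=\int\rho(x_1)\varphi_2\,dx_1,\qquad G=\varphi_2-\bar\psi,\qquad S=\|\varphi_1\|_{L^2(q_T)}.$$
Let $V^+$ be a slightly larger box, on which the regularity assumptions and $L_{21}=\partial_1$ still hold. The first adjoint equation gives $\|\partial_1\varphi_2\|_{H^{-2}(V^+)}\le CS$.

For a test function $f$ on $V^+$, we can write $f-\rho\int f\,dx_1=\partial_1F$, where $F$ is a test function with $\|F\|_{H^2}\le C\|f\|_{H^2}$. Since $\langle G,f\rangle=-\langle\partial_1\varphi_2,F\rangle$, we get $\|G\|_{H^{-2}(V^+)}\le CS$.

Let $[a,b]\subset\overline I$ have length $\tau$. Take a cutoff $\chi$ equal to $1$ near $[a,b]'\times\overline{J\times W}$, supported in $V^+$ and in $a+\tau/6<t<b-\tau/6$, with derivatives bounded by powers of $1/\tau$. Put $U=\chi(\varphi_1,G)$.

In nondivergence form, the adjoint system has Hölder coefficients and a diagonal principal part. The interior Schauder estimates [LSU], the energy estimate and the bound on $G$ give
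$$\|U\|_{C^{1+\alpha/2,\,2+\alpha}}\le C\tau^{-C}\|\varphi(b)\|,\qquad\|U\|_{H^{-2}}\le C\tau^{-C}S .$$
Mollifying at scale $0<\varepsilon\le1$ gives
$$\|U\|_{C^{1,2}_{t,x}}\le C\varepsilon^{\alpha/2}\|U\|_{C^{1+\alpha/2,\,2+\alpha}}+C\varepsilon^{-N-5}\|U\|_{H^{-2}}.$$
Optimizing in $\varepsilon$, we find a fixed $\theta\in(0,1)$ such that, on $[a,b]'\times J\times W$,
$$|\varphi_1|+|G|+|L_{12}^*\varphi_1|+|PG|\le C\tau^{-C}S^\theta\|\varphi(b)\|^{1-\theta}.\tag{15}$$

The second adjoint equation reads $P\bar\psi=L_{12}^*\varphi_1-PG$. For fixed $(t,x')$, its left side is $\bar\psi\,\tilde a$ plus a linear combination of the functions (4). Therefore
$$c_0|\bar\psi(t,x')|\le\|(P\bar\psi)(t,\cdot,x')\|_{L^2(J)}.$$
So $\bar\psi$, and with it $\varphi_2=\bar\psi+G$, obeys the bound in (15). Lemma 5(a) gives (2).

Finally assume (DL), and choose a box in $\omega_T$. Shrink $I\times W$ so that the spans of (4), with and without $\tilde a$, both have constant dimension. If the two dimensions were equal, Cramer's rule for a Gram matrix would locally express $\tilde a$ as a combination of (4), with coefficients continuous in $(t,x')$. This contradicts (DL). Hence the independence hypothesis holds on this box. ∎
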